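\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsfonts}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\prk}{prk}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{An elementary proof of the lower bounds on the strength of the determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, valid over every field, of the theorem of Chen and Zhao that
\[
\str(\mathrm{det}_p)=p
\]
for each prime $p$. Their proof uses Chern classes and the Chow ring of $\mathrm{PGL}_p$. Ours restricts the determinant to the span of the powers of one matrix, the companion matrix of $T^p-t$. On this $p$-dimensional space, any $p-1$ forms of positive degree less than $p$ have a nontrivial common zero over a field extension of degree prime to $p$, whereas the determinant has no such zero. The only prerequisites are the Hilbert basis theorem, the existence of the Hilbert polynomial, and basic field theory. One further substitution recovers both of their bounds for general $n$, namely $\str(\mathrm{det}_n)\ge(1-o(1))n^{0.475}$ and, for large $n$, $\prk(\mathrm{det}_n)\ge n-n^{0.525}$.
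\end{abstract}
\maketitle

\section{Introduction}

The strength of a form is the least number of reducible forms that add up to it, and partition rank is its counterpart for multilinear forms. Strength plays a central part in the work of Schmidt on integer points \cite{Schmidt} and of Ananyan and Hochster on Stillman's conjecture \cite{AH}, while partition rank comes from the polynomial method \cite{Naslund}. For the $n\times n$ determinant, expansion along a column shows that both are at most $n$. This paper gives an elementary explanation of why the expansion cannot be shortened when $n$ is prime.

The determinant is an interesting test case because the usual lower bound fails for it. The strength of a form is at least half the codimension of its singular locus, but for $\mathrm{det}_n$ this codimension is $4$ for all $n\ge2$. Lampert and Moshkovitz \cite{LM} proved that $\prk(\mathrm{det}_n)\ge\log_2n+1$ and conjectured that $\str(\mathrm{det}_n)\to\infty$.

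Chen and Zhao \cite{CZ} settled this conjecture. Their main theorem states that
\begin{equation}\label{eq:prime}
\str(\mathrm{det}_p)=p\qquad\text{for every prime }p.
\end{equation}
Writing $p(n)$ for the largest prime that is at most $n$, they deduced that
\begin{equation}\label{eq:general}
\str(\mathrm{det}_n)\ge\frac{p(n)}{n-p(n)+1},
\qquad
\prk(\mathrm{det}_n)\ge p(n)
\end{equation}
for all $n\ge2$. To prove \eqref{eq:prime}, they turn a short decomposition into a nowhere-vanishing section of a vector bundle on $\mathrm{PGL}_p$ and show that the top Chern class of this bundle is nonzero. This requires the Chow ring of $\mathrm{PGL}_p$, which they obtain from the Chow ring of the flag variety and a theorem of Grothendieck on semisimple groups. We know of no other proof.

We prove \eqref{eq:prime} and \eqref{eq:general} over an arbitrary field $K$ without any of this machinery. The idea is to enlarge the field to $F=K(t)$ and to evaluate a decomposition $\mathrm{det}_p=\sum_{i=1}^{p-1}f_ig_i$ on the matrices
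\begin{equation}\label{eq:M}
M(x)=\begin{pmatrix}
x_0&tx_{p-1}&\cdots&tx_1\\
x_1&x_0&\cdots&tx_2\\
\vdots&\vdots&\ddots&\vdots\\
x_{p-1}&x_{p-2}&\cdots&x_0
\end{pmatrix}.
\end{equation}
The $p-1$ equations $f_i(M(x))=0$ have degrees prime to $p$. By a B\'ezout count, they have a nonzero solution in an extension $L/F$ of degree prime to $p$. But over $L$ the matrices $M(x)$ form a field, isomorphic to $L(t^{1/p})$. The solution is therefore an invertible matrix with determinant zero, which is absurd.

The ingredients have a history. The existence of the solution is a known result, equivalent to the homogeneous Nullstellensatz for $p$-fields; see Pfister \cite{Pfister94} and \cite[Chapter~4]{Pfister95}. We include a full proof. The form $\det M(x)$ is the norm form of $F(t^{1/p})/F$, and Kazhdan and Polishchuk \cite{KP} observed that the norm form of a Galois extension of degree $d$ has slice rank $d$ over the ground field and slice rank $1$ over the extension. That the obstruction should be $p\nmid\prod_i\deg f_i$ is the insight of \cite{CZ}. What is new here is the reduction to a norm form. It applies even when $K$ is algebraically closed, because a decomposition over $K$ remains one over $K(t)$. Our deduction of \eqref{eq:general} follows the plan of \cite{CZ}, with a space of band matrices in place of their dimension count on determinantal varieties.

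Section~\ref{sec:pre} fixes the definitions. Section~\ref{sec:ext} proves the two lemmas used in the argument above. Section~\ref{sec:main} proves \eqref{eq:prime} and the strength bound for all $n$, and Section~\ref{sec:prk} treats partition rank. Section~\ref{sec:end} records some other forms to which the proof applies.

\section{Preliminaries and notation}\label{sec:pre}

We let $K$ be an arbitrary field. A \emph{form} is a homogeneous polynomial, and $\diag(X,Y)$ is the block diagonal matrix with blocks $X$ and $Y$.

\subsection{Strength and partition rank}

\begin{definition}
The \emph{strength} $\str(f)$ of a form $f$ of degree $d\ge2$ over $K$ is the least $r$ such that $f=\sum_{i=1}^rf_ig_i$, where $f_i$ and $g_i$ are forms over $K$ of positive degrees adding up to $d$.

If $f$ is multilinear in $d$ vector variables, its \emph{partition rank} $\prk(f)$ is the least such $r$ when, for each $i$, the factors $f_i$ and $g_i$ must be multilinear in two complementary nonempty sets of these variables.
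\end{definition}

We regard $\mathrm{det}_n$ as multilinear in the columns. The definitions and the Laplace expansion give
\begin{equation}\label{eq:laplace}
\str(\mathrm{det}_n)\le\prk(\mathrm{det}_n)\le n.
\end{equation}
Neither rank increases when $K$ is enlarged.

\subsection{Hilbert polynomials}

Let $F$ be any field and let $S=F[x_0,\dots,x_r]$. For a homogeneous ideal $I\subseteq S$, put $h_I(\ell)=\dim_F(S/I)_\ell$. We use two theorems of Hilbert \cite[Theorems~1.2 and~1.11]{Eisenbud}: the ring $S$ is Noetherian, and $h_I(\ell)$ agrees with a polynomial in $\ell$ for all large $\ell$.

If this polynomial is nonzero, write its leading term as $\delta\ell^e/e!$. We call $e$ the \emph{dimension} and $\delta$ the \emph{degree} of $I$. The degree is positive, and it is an integer because it is the eventual value of the $e$-th finite difference of $h_I$. The zero ideal has dimension $r$ and degree $1$.

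For a form $f$ of degree $d$, let $(I:f)=\{g\in S:fg\in I\}$. Multiplication by $f$ embeds $S/(I:f)$ in $S/I$ with cokernel $S/(I+(f))$. Hence
\begin{equation}\label{eq:additive}
h_I(\ell)=h_{I+(f)}(\ell)+h_{(I:f)}(\ell-d).
\end{equation}

\section{Field extensions of degree prime to $p$}\label{sec:ext}

In this section $p$ is a fixed prime, which may equal the characteristic. The first lemma is the known result mentioned in the introduction. Its proof is the usual Hilbert polynomial proof of B\'ezout's theorem (compare \cite[Section~I.7]{Hartshorne}) read modulo $p$. To our recollection, a proof of this kind is credited to Fendrich in \cite[Chapter~4]{Pfister95}.

\begin{lemma}[B\'ezout modulo $p$]\label{lem:zero}
Let $F$ be a field and let $f_1,\dots,f_r\in S=F[x_0,\dots,x_r]$ be forms, each either zero or of degree not divisible by $p$. Then they have a common zero $a\in L^{r+1}\setminus\{0\}$ for some finite extension $L/F$ with $p\nmid[L:F]$.
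\end{lemma}

\begin{proof}
Call a homogeneous ideal \emph{$e$-good} if it has dimension $e$ and degree prime to $p$. As $S$ is Noetherian, every $e$-good ideal lies in an ideal $P$ that is maximal among the $e$-good ones. Some variable lies outside $P$, since $h_P$ is not eventually zero. Moreover,
\begin{equation}\label{eq:colon}
(P:f)=P\qquad\text{for every form }f\notin P.
\end{equation}
Indeed, otherwise $P+(f)$ and $(P:f)$ both strictly contain $P$. Their Hilbert polynomials have no terms of degree above $e$, and by maximality the coefficient of $\ell^e/e!$ in each is a multiple of $p$, possibly zero. By \eqref{eq:additive} these two coefficients add up to the degree of $P$, a contradiction.

We show by induction on $i\le r$ that some $(r-i)$-good ideal contains $f_1,\dots,f_i$. For $i=0$ take the zero ideal. Let $i<r$, put $e=r-i$, and let $P$ be a maximal $e$-good ideal containing $f_1,\dots,f_i$, of degree $\delta$. Take $f=f_{i+1}$ if $f_{i+1}\notin P$, and otherwise let $f$ be a variable outside $P$. In both cases $d=\deg f$ is prime to $p$. By \eqref{eq:additive} and \eqref{eq:colon},
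\[
h_{P+(f)}(\ell)=h_P(\ell)-h_P(\ell-d),
\]
which for large $\ell$ is a polynomial with leading term $d\delta\,\ell^{e-1}/(e-1)!$. So $P+(f)$ is $(e-1)$-good, and it contains $f_1,\dots,f_{i+1}$.

Finally, let $P$ be a maximal $0$-good ideal containing $f_1,\dots,f_r$, of degree $\delta$. The graded ring $R=S/P$ is a domain by \eqref{eq:colon}, and $\dim_FR_\ell=\delta$ for large $\ell$. Choose $x_j\notin P$. In the fraction field of $R$, the subspaces $x_j^{-\ell}R_\ell$ increase with $\ell$, and their union $L$ is a subring of dimension $\delta$ over $F$. Being a finite-dimensional domain, $L$ is a field. The point $a=(x_0/x_j,\dots,x_r/x_j)\in L^{r+1}$ is nonzero, and every $f_i$ vanishes at it because $f_i\in P$.
\end{proof}

Now let $F=K(t)$, with $t$ an indeterminate. Define $C\in\Mat_p(F)$ on the standard basis by $Ce_i=e_{i+1}$ for $i<p$ and $Ce_p=te_1$. Then $C^p=tI_p$, and the matrix \eqref{eq:M} is
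\[
M(x)=x_0I_p+x_1C+\dots+x_{p-1}C^{p-1}.
\]

\begin{lemma}\label{lem:invertible}
Let $L$ be a finite extension of $F=K(t)$ with $p\nmid[L:F]$. Then $M(a)$ is invertible for every $a\in L^p\setminus\{0\}$.
\end{lemma}

\begin{proof}
The polynomial $T^p-t$ is irreducible over $F$ by Eisenstein's criterion. Let $\theta$ be a root of it in an algebraic closure of $L$. Then $p=[F(\theta):F]$ divides $[L(\theta):F]=[L(\theta):L]\,[L:F]$, so $p$ divides $[L(\theta):L]$. Hence $T^p-t$ is irreducible over $L$. It is therefore coprime to the nonzero polynomial $q=\sum_{j<p}a_jT^j$, say $uq+v\,(T^p-t)=1$ with $u,v\in L[T]$. Setting $T=C$ gives $u(C)M(a)=I_p$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\begin{theorem}\label{thm:prime}
Over any field $K$, we have $\str(\mathrm{det}_p)=p$ for every prime $p$.
\end{theorem}

\begin{proof}
By \eqref{eq:laplace}, it suffices to rule out an identity $\mathrm{det}_p=\sum_{i=1}^{p-1}f_ig_i$ in which each $f_i$ is zero or a form of degree between $1$ and $p-1$. Given one, apply Lemma~\ref{lem:zero} to the $p-1$ forms $f_i(M(x))\in K(t)[x_0,\dots,x_{p-1}]$. They have a common zero $a\ne0$ over an extension of $K(t)$ of degree prime to $p$. Then
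\[
\det M(a)=\sum_{i=1}^{p-1}f_i(M(a))\,g_i(M(a))=0,
\]
contrary to Lemma~\ref{lem:invertible}.
\end{proof}

This completes the proof of the main theorem. To reach other sizes, we restrict a decomposition of $\mathrm{det}_{m+k}$ to an $m\times m$ block. As in \cite{LM} and \cite{CZ}, we first change coordinates so that no factor turns into a nonzero constant.

\begin{lemma}\label{lem:position}
Let $K$ be algebraically closed and let $m,k\ge1$. Given at most $m$ forms of positive degree on $\Mat_{m+k}(K)$, there is $B\in\mathrm{SL}_{m+k}(K)$ such that all of them vanish at $B\diag(0_m,I_k)$.
\end{lemma}

\begin{proof}
For $u=(u_0,\dots,u_m)\in K^{m+1}$, let $A(u)\in\Mat_{m+k}(K)$ be the matrix whose first $m$ columns are zero and whose $(m+j)$-th column is
\[
u_0e_j+u_1e_{j+1}+\dots+u_me_{j+m}\qquad(1\le j\le k).
\]
Substituting $A(u)$ in the given forms yields at most $m$ forms in $m+1$ variables. These have a common zero $u\in K^{m+1}\setminus\{0\}$, for instance by Lemma~\ref{lem:zero} with a prime exceeding all their degrees. The last $k$ columns of $A(u)$ are linearly independent, since their first nonzero entries lie in different rows. Complete them by $m$ initial columns to a matrix $B$ of determinant $1$. Then $B\diag(0_m,I_k)=A(u)$.
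\end{proof}

The statement of the next lemma is due to Chen and Zhao.

\begin{lemma}[Weak monotonicity]\label{lem:weak}
Let $K$ be algebraically closed, $m\ge2$ and $k\ge1$. Then
\[
\str(\mathrm{det}_m)\le(k+1)\str(\mathrm{det}_{m+k}).
\]
\end{lemma}

\begin{proof}
Let $\mathrm{det}_{m+k}=\sum_{i=1}^rf_ig_i$ be a shortest strength decomposition. By \eqref{eq:laplace} we may assume $(k+1)r<m$, so that $2r<m$. Choose $B$ by applying Lemma~\ref{lem:position} to all $2r$ factors. For an $m\times m$ matrix of variables $X$ and one more variable $y$, write
\[
f_i\bigl(B\diag(X,yI_k)\bigr)=\sum_{j\ge0}f_{i,j}(X)\,y^j,
\qquad
g_i\bigl(B\diag(X,yI_k)\bigr)=\sum_{j\ge0}g_{i,j}(X)\,y^j.
\]
By the choice of $B$ and homogeneity, both polynomials vanish at $X=0$. Hence each $f_{i,j}$ and each $g_{i,j}$ is zero or a form of positive degree. The determinant of $B\diag(X,yI_k)$ is $y^k\,\mathrm{det}_m(X)$, so comparing coefficients of $y^k$ gives
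\[
\mathrm{det}_m=\sum_{i=1}^r\sum_{j=0}^kf_{i,j}\,g_{i,k-j}.
\]
The nonzero terms form a strength decomposition of length at most $(k+1)r$.
\end{proof}

As in \cite{CZ}, the following estimate serves only to express the bounds \eqref{eq:general} as powers of $n$.

\begin{theorem}[Baker--Harman--Pintz \cite{BHP}]\label{thm:gap}
For all sufficiently large $n$, we have $p(n)\ge n-n^{0.525}$.
\end{theorem}

\begin{theorem}\label{thm:general}
Over any field, and for all $n\ge2$,
\[
\str(\mathrm{det}_n)\ge\frac{p(n)}{n-p(n)+1}.
\]
Consequently $\str(\mathrm{det}_n)\ge(1-o(1))n^{0.475}$.
\end{theorem}

\begin{proof}
We may pass to the algebraic closure. For prime $n$ the first inequality is Theorem~\ref{thm:prime}. Otherwise, combine that theorem with Lemma~\ref{lem:weak} for $m=p(n)$ and $k=n-p(n)$. By Theorem~\ref{thm:gap}, the fraction is at least $(n-n^{0.525})/(n^{0.525}+1)$ for large $n$.
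\end{proof}

\section{Lower bound for partition rank}\label{sec:prk}

For multilinear decompositions the same substitution loses nothing. This gives the second monotonicity lemma of \cite{CZ}.

\begin{lemma}[Monotonicity]\label{lem:mono}
Let $K$ be algebraically closed, $m\ge2$ and $k\ge1$. Then $\prk(\mathrm{det}_m)\le\prk(\mathrm{det}_{m+k})$.
\end{lemma}

\begin{proof}
Let $\mathrm{det}_{m+k}=\sum_{i=1}^rf_ig_i$ be a shortest partition rank decomposition, labelled so that every $g_i$ involves the first column. By \eqref{eq:laplace} we may assume $r<m$. Choose $B$ by applying Lemma~\ref{lem:position} to $f_1,\dots,f_r$, and substitute the matrix $B\diag(X,I_k)$, whose determinant is $\mathrm{det}_m(X)$.

For $j\le m$, the $j$-th column of this matrix is a linear function of the $j$-th column of $X$, and the other columns are constant. So $f_i$ and $g_i$ become multilinear forms in complementary sets of columns of $X$. The set belonging to $g_i$ contains the first column. If the set belonging to $f_i$ is empty, then $f_i$ becomes the constant $f_i(B\diag(0_m,I_k))=0$, and the term drops out. What remains is a partition rank decomposition of $\mathrm{det}_m$ with at most $r$ terms.
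\end{proof}

\begin{theorem}\label{thm:prk}
Over any field, $\prk(\mathrm{det}_n)\ge p(n)$ for all $n\ge2$. Consequently $n-n^{0.525}\le\prk(\mathrm{det}_n)\le n$ for all large $n$.
\end{theorem}

\begin{proof}
We may again pass to the algebraic closure. Lemma~\ref{lem:mono}, \eqref{eq:laplace} and Theorem~\ref{thm:prime} give
\[
\prk(\mathrm{det}_n)\ge\prk(\mathrm{det}_{p(n)})\ge\str(\mathrm{det}_{p(n)})=p(n).
\]
The last assertion follows from Theorem~\ref{thm:gap} and \eqref{eq:laplace}.
\end{proof}

\section{Concluding remarks}\label{sec:end}

\subsection{Which other forms does the proof cover?}
The matrices $M(x)$ are Toeplitz. The proof of Theorem~\ref{thm:prime} therefore shows, without change, that the determinant of the generic $p\times p$ Toeplitz matrix has strength $p$, although it involves only $2p-1$ variables. Reversing the order of the columns turns $M(x)$ into a Hankel matrix, which is symmetric. So the generic Hankel and symmetric determinants of size $p$ also have strength $p$.

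More generally, by Lemma~\ref{lem:zero}, a form of prime degree $p$ in $N$ variables has strength $N$ whenever it has no nontrivial zero over any extension of degree prime to $p$. An example is
\[
f=t_1x_1^p+\dots+t_Nx_N^p
\qquad\text{over }\mathbb F_p(t_1,t_2,\dots),
\]
for which Bik, Draisma and Snowden \cite[Section~3.3]{BDS} proved $\str(f)\ge N/2$ and expected $\str(f)=N$. An extension of degree prime to $p$ is separable, so each derivation $\partial/\partial t_j$ extends to it. Applying this derivation to $f(a)=0$ gives $a_j^p=0$. Hence $\str(f)=N$.

\subsection{What happens for composite $n$?}
Primality enters through the fact that no integer between $1$ and $p-1$ shares a factor with $p$. Some hypothesis is needed, since $\mathrm{det}_4$ is a sum of three products of quadrics \cite{LM}. For composite $n$ our bounds are exactly those of Chen and Zhao, and we leave open their question of whether $\str(\mathrm{det}_n)$ grows linearly in $n$.

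\end{document}
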